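\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\XX}{{\bf X}\|\overline{\bf X}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\PrP}{\Pr\nolimits_P}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Second- and Third-Order Hypothesis Testing\\ Between Two Mixed Memoryless Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hypothesis testing between two mixed memoryless sources on a finite alphabet is studied. Han and Nomura found the first-order $\varepsilon$-optimum exponent of this problem and left the second-order exponent open. We first determine the second-order exponent with no assumption on either mixing measure. It is governed by the minimum of a Gaussian field plus a penalty, which measures how thin the alternative mixture is near its closest components. Unlike the first-order exponent, it can change when the alternative mixing measure is replaced by an equivalent one. We next evaluate the optimum type II error probability up to a constant factor, under conditions that require no smoothness of the mixing measures. For regular mixtures this gives an explicit $\log n$ term, whose coefficient involves the dimensions of both measures.
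\end{abstract}

\begin{IEEEkeywords}
Hypothesis Testing, Information Spectrum, Mixed Source, Second-Order Exponent, Third-Order Term
\end{IEEEkeywords}

\section{Introduction}
Let ${\cal X}$ be an alphabet with $k$ letters, $2\le k<\infty$, and let $w$ and $v$ be Borel probability measures on the set $\cP$ of distributions on ${\cal X}$. They define two \textit{mixed memoryless sources} ${\bf X}=\{X^n\}_{n=1}^\infty$ and $\overline{\bf X}=\{\overline X^n\}_{n=1}^\infty$ by
\[
P_{X^n}({\bf x})=\int P^n({\bf x})\,dw(P),\qquad
P_{\overline X^n}({\bf x})=\int Q^n({\bf x})\,dv(Q).
\]
Mixtures over abstract parameter spaces reduce to this form by taking image measures. We test the null hypothesis ${\bf X}$ against the alternative $\overline{\bf X}$. An acceptance region ${\cal A}_n\subset{\cal X}^n$ has type I and type II error probabilities
\[
\mu_n:=\Pr\{X^n\notin{\cal A}_n\},\qquad \lambda_n:=\Pr\{\overline X^n\in{\cal A}_n\},
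\]
and we ask how small $\lambda_n$ can be when $\mu_n$ is held at a level $\varepsilon$.

If $w$ and $v$ are point masses at $P$ and $Q$, Stein's lemma gives the exponent $D(P\|Q)$. Strassen \cite{Strassen} refined it to
\[
-\log\lambda_n=nD(P\|Q)+\sqrt{nV(P\|Q)}\,\Phi^{-1}(\varepsilon)+\tfrac12\log n+O(1),
\]
where $V(P\|Q)>0$ is the variance of $\log(P/Q)$ under $P$ and $\Phi$ is the standard normal distribution function. For a mixed null hypothesis and a memoryless alternative, the first-order exponent is due to Han \cite{Han}, and the second-order exponent is given by Han and Nomura \cite[Section III]{HN}. When both hypotheses are mixed, Han and Nomura \cite[Section IV]{HN} showed, under compactness and continuity assumptions, that the first-order exponent is the upper $\varepsilon$-quantile under $w$ of
\[
d(P):=v\mbox{-ess.}\inf D(P\|Q).
\]
They left the second-order exponent in this setting as an open problem.

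Related higher-order results are known for a single memoryless null hypothesis and a \textit{composite} alternative. Huang and Moulin \cite{HM} and Watanabe \cite{Watanabe} treated finitely many alternatives, the former up to constant order. Moulin and Johnstone \cite{MJ} analyzed particular tests against exponential families. Tomamichel and Hayashi \cite{TH} obtained a Gaussian second-order term for families with a unique, regular closest member. For two composite hypotheses, Lami \cite{Lami} proved a general Stein lemma, and Vera-Sig\"uenza and Esposito \cite{VE} obtained refined bounds for convex classes with exponentially small type I error. Kanazawa and Yamasaki \cite{KY} studied mixed quantum sources at first order. To our knowledge, none of the existing results gives the second-order exponent for two general mixtures.

In this paper we first solve that problem for \textit{arbitrary} $w$ and $v$ (Theorem \ref{th:main}). The normal variable in Strassen's formula is replaced by a penalized minimum of a Gaussian field $Z_P$. Suppose, for instance, that near each minimizer $Q$ of $D(P\|\cdot)$ on the support of $v$, the set $\{D(P\|\cdot)\le d(P)+s\}$ has $v$-measure $\exp\{-(\kappa_P(Q)+o(1))/s\}$. Then the null component $P$ contributes the random variable
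\[
\min_{Q}\left\{Z_P(Q)+2\sqrt{\kappa_P(Q)}\right\},
\]
where $Q$ ranges over the minimizers (Theorem \ref{th:single}). Because of the penalty, the answer is not determined by the null sets of $v$. In particular, it cannot be obtained from a composite problem on the support of $v$.

Second, we determine the optimum $\lambda_n$ under the constraint $\mu_n\le\varepsilon$ up to a constant factor (Theorem \ref{th:O1}). For regular mixtures with local dimensions $a$ and $b$, and with first- and second-order exponents $R$ and $S$, the result reads (Theorem \ref{th:third})
\[
-\log\lambda_n=
\begin{cases}
nR+\sqrt n\,S+\dfrac{1+b-a}{2}\log n+O(1)&\mbox{if $w\{d<R\}<\varepsilon<w\{d\le R\}$},\\[2mm]
nR+\dfrac{3+b-k}{2}\log n+O(1)&\mbox{if $w$ has a smooth density.}
\end{cases}
\]
This sharpens the second-order theorem of \cite{HN} even for a memoryless alternative.

Section II fixes the notation and recalls the general formula. Section III treats the second-order exponent, and Section IV the expansion with bounded remainder. Section V contains concluding remarks. Three technical lemmas are proved in the appendices.

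\section{General formula and notation}
Logarithms are natural and $\sup\emptyset=-\infty$.

\begin{definition}[First- and second-order $\varepsilon$-optimum exponents]
For $0\le\varepsilon<1$ and real $R$, set
\[
B_\varepsilon(\XX):=\sup\liminf_{n\to\infty}\frac1n\log\frac1{\lambda_n},\qquad
B_\varepsilon(R|\XX):=\sup\liminf_{n\to\infty}\frac1{\sqrt n}\log\frac1{\lambda_ne^{nR}},
\]
where both suprema are over sequences $\{{\cal A}_n\}$ with $\limsup_n\mu_n\le\varepsilon$.
\end{definition}
\begin{definition}[Optimum type II error]
$\lambda_n^*(\varepsilon):=\min\{\lambda_n\,|\,\mu_n\le\varepsilon\}$.
\end{definition}

Put $L_n:=\log[P_{X^n}(X^n)/P_{\overline X^n}(X^n)]$. We use two known results.
\begin{lemma}[{cf.\ \cite[Lemmas 4.1.1 and 4.1.2]{Han}}]\label{le:NP}
Let $\gamma$ be real. The region on which the log-likelihood ratio exceeds $\gamma$ has $\lambda_n=\mathbb E[e^{-L_n}{\bf 1}\{L_n>\gamma\}]$. Every region satisfies $\mu_n+e^\gamma\lambda_n\ge\Pr\{L_n\le\gamma\}$.
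\end{lemma}
\begin{theorem}[{Han; see \cite[Section II]{HN}}]\label{th:general}
$B_\varepsilon(R|\XX)=\sup\{S\,|\,K(R,S)\le\varepsilon\}$, where
\[
K(R,S):=\limsup_{n\to\infty}\Pr\{L_n\le nR+\sqrt nS\}.
\]
\end{theorem}

We generate $X^n$ by drawing $P$ from $w$ and then $X^n$ from $P^n$. We write $\PrP$ for probability given $P$. The next lemma is a condensed form of the expurgation and decomposition lemmas of \cite{Han,HN}.
\begin{lemma}\label{le:null}
For every $u>0$,
\[
\Pr\left\{\left|\log\frac{P^n(X^n)}{P_{X^n}(X^n)}\right|>u\right\}\le\left((n+1)^k+1\right)e^{-u}.
\]
\end{lemma}
\begin{IEEEproof}
The sequences with $P^n({\bf x})<e^{-u}P_{X^n}({\bf x})$ have $P^n$-probability at most $e^{-u}$. If $P^n({\bf x})>e^uP_{X^n}({\bf x})$, then the type class of ${\bf x}$ has $P_{X^n}$-probability less than $e^{-u}$, since both sides are constant on that class. There are at most $(n+1)^k$ type classes.
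\end{IEEEproof}

Let $|\cdot|$ be the Euclidean norm, $\cB(Q,r)$ the closed ball in $\cP$, and $\cQ:=\supp v$. The map $Q\mapsto D(P\|Q)\in[0,\infty]$ is continuous, so $d(P)=\min_{Q\in\cQ}D(P\|Q)$. When $d(P)<\infty$, put
\[
\Delta_P(Q):=D(P\|Q)-d(P),\quad \cM(P):=\{Q\in\cQ\,|\,\Delta_P(Q)=0\},\quad \cN(P):=\{Q\in\cQ\,|\,\Delta_P(Q)\le1\}.
\]
Both sets are compact and nonempty.

When $D(P\|Q)<\infty$, let $\ell_{P,Q}(x):=\log[P(x)/Q(x)]$ on $\supp P$ and $\ell_{P,Q}(x):=0$ elsewhere. Let $G_P$ be a centered Gaussian vector with covariance $\mathrm{diag}(P)-PP^{\mathsf T}$, and define
\[
Z_P(Q):=\langle G_P,\ell_{P,Q}\rangle .
\]
The covariance of $Z_P(Q)$ and $Z_P(Q')$ is that of $\log(P/Q)$ and $\log(P/Q')$ under $P$.

Let $T_n$ be the type of $X^n$ and $g_n:=\sqrt n(T_n-P)$. Given $P$, $g_n$ converges in law to $G_P$. Finally, define
\begin{equation}\label{eq:f}
f_n(P,g):=-\log\int_{\{Q|D(P\|Q)<\infty\}}\exp\left[-nD(P\|Q)-\sqrt n\langle g,\ell_{P,Q}\rangle\right]dv(Q),
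\end{equation}
which is $+\infty$ if $d(P)=\infty$. Whenever $\supp T_n=\supp P$, we have
\begin{equation}\label{eq:ident}
\log\frac{P^n(X^n)}{P_{\overline X^n}(X^n)}=f_n(P,g_n).
\end{equation}
All infima over $Q$ below are infima of jointly Borel functions. They are therefore universally measurable, and we integrate them with respect to completed measures.

\section{Mixed memoryless null and alternative hypotheses}
In this section $w$ and $v$ are arbitrary. Constants $C$ may depend on $P$, $v$ and a bound on $|g|$.

\subsection{Second-order $\varepsilon$-optimum exponent}
For $d(P)<\infty$ and $Q\in\cN(P)$, define the nonnegative \textit{penalty}
\begin{equation}\label{eq:pen}
\pi_n(P,Q):=\sqrt n\,\Delta_P(Q)+\frac1{\sqrt n}\log\frac1{v(\cB(Q,1/n))},
\end{equation}
and set
\[
\psi_n(P,g):=\inf_{Q\in\cN(P)}\left\{\langle g,\ell_{P,Q}\rangle+\pi_n(P,Q)\right\}.
\]
The trade-off between divergence and prior mass in (\ref{eq:pen}) is of the same kind as in the index of resolvability of Barron and Cover \cite{BC}.

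\begin{lemma}[Decomposition of the alternative]\label{le:laplace}
Fix $P$ with $d(P)<\infty$. Uniformly for $g$ in bounded sets,
\[
f_n(P,g)=nd(P)+\sqrt n\,\psi_n(P,g)+O(\log n),\qquad \psi_n(P,g)=o(\sqrt n).
\]
\end{lemma}
\begin{IEEEproof}
Let $h(Q):=nD(P\|Q)+\sqrt n\langle g,\ell_{P,Q}\rangle$. On $\supp P$ we have $\ell_{P,Q}(x)\ge\log P(x)$, and the $P$-mean of $\ell_{P,Q}$ is $D(P\|Q)$. Hence $|\ell_{P,Q}|\le C(1+D(P\|Q))$, and
\[
|h(Q)-nD(P\|Q)|\le C\sqrt n\,(1+D(P\|Q)).
\]
Since $\Delta_P\ge0$ on $\cQ$ and $v\{\Delta_P\le s\}>0$ for all $s>0$, it follows that $f_n(P,g)/n\to d(P)$.

For large $n$ the same bound gives $h\ge n(d(P)+3/4)$ where $\Delta_P>1$, and $h\le n(d(P)+1/2)$ where $\Delta_P\le1/4$. Thus $\cN(P)$ eventually carries at least half of the integral in (\ref{eq:f}).

On a neighborhood of $\cN(P)$ the numbers $Q(x)$, $x\in\supp P$, are bounded away from zero. Therefore $h$ varies by at most $C$ on each ball $\cB(Q,1/n)$ with $Q\in\cN(P)$. At most $Cn^k$ such balls cover $\cN(P)$. With
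\[
m:=\sup_{Q\in\cN(P)}v(\cB(Q,1/n))e^{-h(Q)}=\exp\left[-nd(P)-\sqrt n\,\psi_n(P,g)\right],
\]
we obtain $e^{-C}m\le e^{-f_n(P,g)}\le Cn^km$. This is the first claim. The second follows from $f_n/n\to d(P)$.
\end{IEEEproof}

\begin{theorem}[Second-order $\varepsilon$-optimum exponent]\label{th:main}
For all $w$, $v$, $0\le\varepsilon<1$ and real $R$,
\[
B_\varepsilon(R|\XX)=\sup\{S\,|\,\tilde K(R,S)\le\varepsilon\},
\]
where
\begin{equation}\label{eq:main}
\tilde K(R,S):=w\{d<R\}+\limsup_{n\to\infty}\int_{\{d=R\}}\PrP\left\{\inf_{Q\in\cN(P)}\left[Z_P(Q)+\pi_n(P,Q)\right]\le S\right\}dw(P).
\end{equation}
\end{theorem}
\begin{remark}
Formula (\ref{eq:main}) involves only distributions on ${\cal X}$. The index $n$ is the scale at which $v$ is examined. Theorem \ref{th:single} removes it when $v$ does not oscillate between scales, and Example \ref{ex:osc} shows why it is needed otherwise.
\end{remark}
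\begin{IEEEproof}[Proof of Theorem \ref{th:main}]
By dominated convergence, $\Pr\{\supp T_n\ne\supp P\}\to0$. Hence Lemma \ref{le:null} and (\ref{eq:ident}) show that, with probability tending to one,
\begin{equation}\label{eq:Lf}
f_n(P,g_n)-n^{1/4}\le L_n\le f_n(P,g_n)+n^{1/4}.
\end{equation}
Fix $P$, and put $p_n(P,S):=\PrP\{f_n(P,g_n)\le nR+\sqrt nS\}$.

Suppose first that $d(P)\ne R$. Since $g_n$ is bounded in probability, Lemma \ref{le:laplace} gives $f_n(P,g_n)/n\to d(P)$ in probability. This is trivially true if $d(P)=\infty$. Thus $p_n(P,S)\to{\bf 1}\{d(P)<R\}$ for every $S$.

Suppose next that $d(P)=R$. By Skorokhod's representation theorem we may assume that $g_n\to G_P$ almost surely. The functions $\psi_n(P,\cdot)$ have the common Lipschitz constant $\max_{Q\in\cN(P)}|\ell_{P,Q}|$. Lemma \ref{le:laplace} therefore yields
\[
\frac{f_n(P,g_n)-nR}{\sqrt n}-\psi_n(P,G_P)\to0\quad\mbox{almost surely.}
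\]
Consequently, for every $\zeta>0$,
\[
\PrP\{\psi_n(P,G_P)\le S-\zeta\}-o(1)\le p_n(P,S)\le\PrP\{\psi_n(P,G_P)\le S+\zeta\}+o(1).
\]
The error terms depend on $P$ but are bounded by one. Integrating over $w$, and using dominated convergence and (\ref{eq:Lf}), we get
\[
\tilde K(R,S-2\zeta)\le K(R,S)\le\tilde K(R,S+2\zeta).
\]
Since $\zeta>0$ is arbitrary, Theorem \ref{th:general} completes the proof.
\end{IEEEproof}
\begin{remark}
The proof shows that $L_n/n\to d(P)$ in probability. By Lemma \ref{le:NP}, the first-order formula $B_\varepsilon(\XX)=\sup\{R\,|\,w\{d<R\}\le\varepsilon\}$ of \cite{HN} therefore holds for all $w$ and $v$. No continuous choice of a minimizer is required.
\end{remark}

\subsection{Single-letter form}
For $Q\in\cM(P)$ and $\rho,s>0$, let
\begin{equation}\label{eq:m}
m_P(Q,\rho,s):=v\{Q'\in\cB(Q,\rho)\,|\,\Delta_P(Q')\le s\}>0.
\end{equation}
\begin{definition}[Thinness]
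The lower and upper thinness of $v$ at $Q\in\cM(P)$ are the numbers in $[0,\infty]$ given by
\[
\underline\kappa_P(Q):=\sup_{\rho>0}\liminf_{s\downarrow0}s\log\frac1{m_P(Q,\rho,s)},\qquad
\overline\kappa_P(Q):=\sup_{\rho>0}\limsup_{s\downarrow0}s\log\frac1{m_P(Q,\rho,s)}.
\]
\end{definition}
For $\kappa=\underline\kappa$ or $\overline\kappa$, put
\begin{align*}
\psi^\kappa(P,g)&:=\inf_{Q\in\cM(P)}\left\{\langle g,\ell_{P,Q}\rangle+2\sqrt{\kappa_P(Q)}\right\},\\
S^\kappa&:=\sup\left\{S\,\middle|\,w\{d<R\}+\int_{\{d=R\}}\PrP\{\psi^\kappa(P,G_P)\le S\}\,dw(P)\le\varepsilon\right\}.
\end{align*}
The next lemma is a local version of the passage from $\kappa$ to $2\sqrt\kappa$ in de Bruijn's Tauberian theorem \cite[Section 4.12]{BGT}.

\begin{lemma}\label{le:limit}
If $d(P)<\infty$, then for every $g$,
\[
\liminf_{n\to\infty}\psi_n(P,g)=\psi^{\underline\kappa}(P,g),\qquad
\limsup_{n\to\infty}\psi_n(P,g)\le\psi^{\overline\kappa}(P,g).
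\]
\end{lemma}
\begin{IEEEproof}
\textit{1) Upper bounds:} Fix $Q\in\cM(P)$ and restrict the integral (\ref{eq:f}) to the set in (\ref{eq:m}). By Lemma \ref{le:laplace}, uniformly in $0<s\le1$,
\[
\psi_n(P,g)\le\langle g,\ell_{P,Q}\rangle+C\rho+\sqrt n\,s+\frac1{\sqrt n\,s}\cdot s\log\frac1{m_P(Q,\rho,s)}+o(1).
\]
Fix $u>0$. The choice $s=u/\sqrt n$ bounds $\limsup_n\psi_n$ by $\langle g,\ell_{P,Q}\rangle+C\rho+u+\overline\kappa_P(Q)/u$. Alternatively, take $s_j\downarrow0$ attaining the lower limit for this $\rho$, and $n_j=\lceil u^2/s_j^2\rceil$. This gives the same bound for $\liminf_n\psi_n$ with $\underline\kappa$ in place of $\overline\kappa$. Now let $\rho\downarrow0$ and use $\inf_{u>0}(u+\kappa/u)=2\sqrt\kappa$.

\textit{2) Lower bound:} We may assume that $\liminf_n\psi_n(P,g)<\infty$. Take a subsequence attaining it, and points $Q_n\in\cN(P)$ within $1/n$ of the infimum defining $\psi_n$. Along a further subsequence, $Q_n\to Q$ and the two terms of $\pi_n(P,Q_n)$ converge to finite limits $u,u'\ge0$. In particular $Q\in\cM(P)$.

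Fix $\rho,\zeta>0$. For large $n$, the ball $\cB(Q_n,1/n)$ lies in the set in (\ref{eq:m}) with $s=(u+\zeta)/\sqrt n$. Hence $\underline\kappa_P(Q)\le(u+\zeta)u'$, and so $\underline\kappa_P(Q)\le uu'$. Therefore
\[
\liminf_n\psi_n(P,g)=\langle g,\ell_{P,Q}\rangle+u+u'\ge\langle g,\ell_{P,Q}\rangle+2\sqrt{\underline\kappa_P(Q)}\ge\psi^{\underline\kappa}(P,g).
\]
\end{IEEEproof}

\begin{theorem}[Single-letter form]\label{th:single}
For all $w$, $v$, $0\le\varepsilon<1$ and $R$,
\[
S^{\underline\kappa}\le B_\varepsilon(R|\XX)\le S^{\overline\kappa}.
\]
In particular, suppose that $\underline\kappa_P=\overline\kappa_P=:\kappa_P$ on $\cM(P)$ for $w$-almost every $P$ with $d(P)=R$. Then
\begin{equation}\label{eq:single}
B_\varepsilon(R|\XX)=\sup\left\{S\,\middle|\,w\{d<R\}+\int_{\{d=R\}}\Phi_P(S)\,dw(P)\le\varepsilon\right\},
\end{equation}
where
\[
\Phi_P(S):=\PrP\left\{\inf_{Q\in\cM(P)}\left[Z_P(Q)+2\sqrt{\kappa_P(Q)}\right]\le S\right\}.
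\]
\end{theorem}
\begin{IEEEproof}
Lemma \ref{le:limit} gives, pointwise in $(P,g)$,
\[
{\bf 1}\{\psi^{\overline\kappa}<S\}\le\liminf_n{\bf 1}\{\psi_n\le S\}\le\limsup_n{\bf 1}\{\psi_n\le S\}\le{\bf 1}\{\psi^{\underline\kappa}\le S\}.
\]
Apply Fatou's lemma in both directions in (\ref{eq:main}). The strict inequality on the left does not affect the supremum over $S$.
\end{IEEEproof}
\begin{remark}
Suppose that $r\log v(\cB(Q,r))\to0$ as $r\downarrow0$. Then $\overline\kappa_P(Q)=0$, because the set in (\ref{eq:m}) contains $\cB(Q,s/C)$ for small $s$. Thus (\ref{eq:single}) holds with $\kappa=0$ if $v$ is finitely supported, or more generally if the mass of each small ball centered in $\cQ$ is at least a power of its radius. When $v$ is a point mass, we recover the second-order theorem of \cite{HN}. The unpenalized minimum is the familiar limit law of an empirical minimum with several population minimizers \cite{Shapiro}.
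\end{remark}

For a memoryless null hypothesis with one minimizer, no regularity of $v$ is needed.
\begin{corollary}\label{co:unique}
Let $w$ be the point mass at $P$, let $R=d(P)<\infty$, and suppose that $\cM(P)=\{Q\}$. Then, for $0<\varepsilon<1$,
\[
B_\varepsilon(R|\XX)=\sqrt{V(P\|Q)}\,\Phi^{-1}(\varepsilon)+2\sqrt{\underline\kappa_P(Q)}.
\]
\end{corollary}
\begin{IEEEproof}
Since $\psi_n(P,g)=o(\sqrt n)$, near-minimizers in its definition satisfy $\Delta_P\to0$, and hence converge to $Q$. It follows that $\psi_n(P,g)-\psi_n(P,0)\to\langle g,\ell_{P,Q}\rangle$ for every $g$. By Theorem \ref{th:main}, the exponent equals $\sqrt{V(P\|Q)}\Phi^{-1}(\varepsilon)+\liminf_n\psi_n(P,0)$. Lemma \ref{le:limit} evaluates the last term.
\end{IEEEproof}

In the next two examples, $w$ is the point mass at $P=(\frac12,\frac12)$ and $0<\varepsilon<1$. We write $Q_q=(1-q,q)$, $R=D(P\|Q_{2/3})=\frac12\log\frac98$, and $\sigma=\sqrt{V(P\|Q_{2/3})}=\frac12\log2$.

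\begin{example}[Equivalent mixtures with different exponents]\label{ex:bump}
For $\alpha\ge0$, let $v_\alpha$ have density proportional to $\exp[-\alpha/(q-\frac23)]$ on $\frac23<q\le\frac34$. These measures are mutually absolutely continuous, and all have first-order exponent $R$. The derivative of $D(P\|Q_q)$ at $q=\frac23$ is $\frac34$, so $\kappa_P(Q_{2/3})=3\alpha/4$. Hence
\[
B_\varepsilon(R|\XX)=\sigma\Phi^{-1}(\varepsilon)+\sqrt{3\alpha}.
\]
\end{example}

\begin{example}[Oscillating mixtures]\label{ex:osc}
Let $s_j=1/j!$. Let $Q_j^+$ and $Q_j^-$ be the solutions of $D(P\|Q_q)=R+s_j$ with $q>\frac23$ and $q<\frac13$, respectively. Give mass proportional to $e^{-1/s_j}$ to $Q_j^+$ for even $j$, and to $Q_j^-$ either for even $j$ (measure $v'$) or for odd $j$ (measure $v''$). In both cases $\cM(P)=\{Q_{1/3},Q_{2/3}\}$, with $\underline\kappa_P=1$ and $\overline\kappa_P=\infty$ at both points. Also $Z_P(Q_{1/3})=-Z_P(Q_{2/3})$.

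Along any sequence of $n$, the penalty stays bounded only at atoms for which $\sqrt ns_j$ stays away from $0$ and $\infty$. There it equals $\sqrt ns_j+1/(\sqrt ns_j)+o(1)\ge2+o(1)$, with equality for $n=(j!)^2$. Since $s_{j+1}/s_j\to0$, only one index $j$ qualifies at a time. An even index carries two atoms of $v'$, whereas every index carries one atom of $v''$. Theorem \ref{th:main} gives the exponents
\[
2+\sigma\Phi^{-1}(\varepsilon/2)\ \mbox{ for }v',\qquad 2+\sigma\Phi^{-1}(\varepsilon)\ \mbox{ for }v''.
\]
Thus $\underline\kappa$ and $\overline\kappa$ do not determine the exponent in general.
\end{example}

\section{Hypothesis testing beyond the second order}
\subsection{Optimum type II error up to a constant factor}
Let $\cP^\circ$ be the set of strictly positive distributions. We write $x\asymp y$ if $x/y$ lies between two positive constants. In this section we fix $0<\varepsilon<1$, $R>0$ and $\tau\ge0$, and assume the following.
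\begin{itemize}
\item[(A1)] $\cQ\subset\cP^\circ$ and $\Theta_0:=\{P\in\supp w\,|\,d(P)=R\}\subset\cP^\circ$.
\item[(A2)] There is a constant $C$ with $v(\cB(Q,r))\ge e^{-C/r}$ for all $Q\in\cQ$ and $0<r\le1$.
\item[(A3)] As $s\downarrow0$, \ $w\{d\le R+s\}-\varepsilon\asymp s^\tau$ \ and \ $\varepsilon-w\{d\le R-s\}\asymp s^\tau$.
\end{itemize}
Condition (A2) allows positive thinness, as in Example \ref{ex:bump}. Condition (A3) implies $R=B_\varepsilon(\XX)$. For $\tau=0$ it says that $w\{d<R\}<\varepsilon<w\{d\le R\}$. It holds with $\tau=1$ if the law of $d$ has a positive continuous density near its $\varepsilon$-quantile $R$.

Put $w_n(P):=w(\cB(P,n^{-1/2}))$ and
\[
\Lambda_n(P,g):=f_n(P,g)+\log w_n(P).
\]
Let $\Lambda_n:=\Lambda_n(P,G_P)$ with $P$ drawn from $w$, and define
\[
F_n(\gamma):=\Pr\{\Lambda_n\le\gamma\},\qquad q_n:=\inf\{\gamma\,|\,F_n(\gamma)\ge\varepsilon\},\qquad \omega_n:=n^{-(1+\tau)/2}.
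\]
We shall show that $F_n$ approximates the distribution function of $L_n$ within $O(\omega_n)$, and that it has slope of order $\omega_n$ near $q_n$.

We begin with some elementary estimates. From now on $n$ is large. Thresholds $\gamma$ range over $I_n(A):=[nR-A\sqrt n,nR+A\sqrt n]$ for a fixed $A$. Positive constants $c,C$ do not depend on $n$, $P$, $g$ or $\gamma$. A quantity is \textit{negligible}, written $\nu_n$, if it is uniformly $O(n^{-m})$ for every $m$. For example, $\PrP\{|G_P|>\log n\}=\nu_n$.

By (A1), $d$ is continuous on $\cP$ and locally Lipschitz on $\cP^\circ$. Choose $0<\eta\le R/2$ so small that the compact set
\[
\Theta:=\{P\in\supp w\,|\,|d(P)-R|\le\eta\}
\]
lies in $\cP^\circ$. Put $\xi=\xi(P):=\sqrt n(d(P)-R)$. By (A3), $w\{|d-R|\le s\}\le Cs^\tau$ for all $s>0$, whence
\begin{equation}\label{eq:weight}
\int e^{-|\xi|/2}dw\le Cn^{-\tau/2}.
\end{equation}

Partition $\mathbb R^k$ into cubes of diameter $n^{-1/2}$. If $P$ lies in the cube $\Gamma$, then $w_n(P)\ge w(\Gamma)$. Hence
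\begin{equation}\label{eq:cube}
\int_\Gamma\frac{dw(P)}{w_n(P)}\le1.
\end{equation}
Summing over the $O(n^{k/2})$ cubes that meet $\cP$ and using Markov's inequality, we get $w\{w_n<e^{-\sqrt n}\}=\nu_n$. Let $\Theta_n:=\{P\in\Theta\,|\,w_n(P)\ge e^{-\sqrt n}\}$.

For every $P\in\cP$ and $Q\in\cM(P)$,
\begin{equation}\label{eq:fbounds}
-\sqrt n\max_{Q'\in\cQ}|\langle g,\ell_{P,Q'}\rangle|\le f_n(P,g)-nd(P)\le\sqrt n\left(\langle g,\ell_{P,Q}\rangle+C\right)+C|g|.
\end{equation}
The lower bound is immediate. For the upper bound, restrict (\ref{eq:f}) to $\cB(Q,n^{-1/2})$ and use (A2). Since $\ell_{P,Q}$ is bounded on $\Theta\times\cQ$, for $P\in\Theta_n$ the function $\Lambda_n(P,\cdot)$ is $C\sqrt n$-Lipschitz and
\begin{equation}\label{eq:rough}
|\Lambda_n(P,g)-nR-\sqrt n\,\xi|\le C\sqrt n\,(1+|g|).
\end{equation}

Components outside $\Theta_n$ can be separated off: for both $Y=\Lambda_n$ and $Y=L_n$,
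\begin{equation}\label{eq:local}
\Pr\{Y\le\gamma\}=w\{d<R-\eta\}+\int_{\Theta_n}\PrP\{Y\le\gamma\}\,dw(P)+\nu_n .
\end{equation}
To see this, it suffices to show that $|Y/n-d(P)|\le\eta/2$ outside an event of negligible probability. For $\Lambda_n$, use (\ref{eq:fbounds}) and
\[
\max_{Q\in\cQ}|Z_P(Q)|\le\Big|\sum_{x\in\supp P}G_P(x)\log P(x)\Big|+C|G_P|,
\]
where the sum is a centered normal variable with variance at most $k$. For $L_n$, Lemma \ref{le:null} with $u=\sqrt n$ gives $L_n=f_n(T_n,0)-nD(T_n\|P)+O(\sqrt n)$ outside a negligible event. Now use (\ref{eq:fbounds}) at $(T_n,0)$, the bound $\PrP\{nD(T_n\|P)>\sqrt n\}\le(n+1)^ke^{-\sqrt n}$, Pinsker's inequality and the uniform continuity of $d$.

The following three lemmas are proved in Appendices A, B and C.
\begin{lemma}[Anti-concentration]\label{le:window}
Fix $A$ and $C_0$. For $P\in\Theta_n$, $\gamma\in I_n(A)$ and $1\le h\le2\sqrt n$,
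\[
\PrP\left\{|\Lambda_n-\gamma|\le h+C_0|G_P|^2\right\}\le\frac{Ch}{\sqrt n}e^{-|\xi|}+\nu_n .
\]
\end{lemma}
\begin{lemma}[Gaussian approximation]\label{le:gauss}
For each $A$, we have $|\Pr\{L_n\le\gamma\}-F_n(\gamma)|\le C\omega_n$ on $I_n(A)$.
\end{lemma}
\begin{lemma}[Slope]\label{le:slope}
We have $q_n=nR+O(\sqrt n)$ and $F_n(q_n)=\varepsilon+O(\omega_n)$. Moreover, for $0\le h\le\sqrt n$,
\[
F_n(q_n+h)-F_n(q_n)\ge ch\omega_n,\qquad F_n(q_n)-F_n(q_n-h)\ge ch\omega_n .
\]
\end{lemma}

\begin{theorem}[Expansion with bounded remainder]\label{th:O1}
Under (A1)--(A3),
\[
-\log\lambda_n^*(\varepsilon)=q_n+\frac{1+\tau}2\log n+O(1).
\]
\end{theorem}
\begin{IEEEproof}
By Lemmas \ref{le:gauss} and \ref{le:slope}, there is a constant $h$ such that
\[
\Pr\{L_n\le q_n-h\}\le\varepsilon,\qquad \Pr\{L_n\le q_n+h\}\ge\varepsilon+\omega_n .
\]

\textit{1) Direct Part:} Accept when the log-likelihood ratio exceeds $\gamma:=q_n-h$. Then $\mu_n\le\varepsilon$. Lemmas \ref{le:window} and \ref{le:gauss}, with (\ref{eq:weight}) and (\ref{eq:local}), give $\Pr\{\gamma+j<L_n\le\gamma+j+1\}\le C\omega_n$ for $0\le j\le\sqrt n$. We sum over these intervals, as in \cite[Lemma 47]{PPV}. By Lemma \ref{le:NP},
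\[
\lambda_n\le e^{-\gamma}\Big(C\omega_n\sum_{j\ge0}e^{-j}+e^{-\sqrt n}\Big)\le C\omega_ne^{-q_n}.
\]

\textit{2) Converse Part:} If $\mu_n\le\varepsilon$, then Lemma \ref{le:NP} with $\gamma=q_n+h$ gives $\lambda_n\ge\omega_ne^{-q_n-h}$.
\end{IEEEproof}

\subsection{Third-order term}
We now compute $q_n$ for regular mixtures. We assume that, for some $b\ge0$:
\begin{itemize}
\item[(A4)] $v\{Q\,|\,\Delta_T(Q)\le s\}\asymp s^{b/2}$, uniformly for $0<s\le1$ and for $T$ in a neighborhood of $\Theta_0$ in $\cP$.
\end{itemize}
Every finitely supported $v$ satisfies (A4) with $b=0$. The condition also holds if $v$ has a positive continuous density on a compact smooth $b$-dimensional manifold on which, for each $P\in\Theta_0$, the minimum of $D(P\|\cdot)$ is unique, interior and nondegenerate.

\begin{theorem}[Third-order term]\label{th:third}
Assume (A1), (A2) and (A4).

\textit{(i)} Let $w\{d<R\}<\varepsilon<w\{d\le R\}$ and $w\{0<|d-R|\le s\}=O(s)$. Suppose that for some $a\ge0$, uniformly over $w$-almost all $P\in\Theta_0$,
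\[
w(\cB(P,r))\asymp r^a\quad(0<r\le1),\qquad \Delta_P(Q)\ge c\,\mathrm{dist}(Q,\cM(P))^2\quad(Q\in\cQ).
\]
Then
\begin{equation}\label{eq:third1}
-\log\lambda_n^*(\varepsilon)=nR+\sqrt n\,S+\frac{1+b-a}2\log n+O(1),
\end{equation}
where $S=B_\varepsilon(R|\XX)$ is the unique solution of
\begin{equation}\label{eq:canon}
w\{d<R\}+\int_{\{d=R\}}\PrP\Big\{\min_{Q\in\cM(P)}Z_P(Q)\le S\Big\}dw(P)=\varepsilon .
\end{equation}

\textit{(ii)} Let $w\{d\le R\}=\varepsilon$. Suppose that, on a neighborhood of $\{P\in\cP\,|\,d(P)=R\}$, the measure $w$ has a positive $C^2$ density with respect to Lebesgue measure on $\cP$. Then
\begin{equation}\label{eq:third2}
-\log\lambda_n^*(\varepsilon)=nR+\frac{3+b-k}2\log n+O(1).
\end{equation}
\end{theorem}
\begin{remark}
Part (i), with $a=b=0$, covers every pair of finite mixtures of positive distributions for which $R>0$ and $w\{d<R\}<\varepsilon<w\{d\le R\}$. The special case in which $w$ is a point mass is essentially the setting of \cite{HM}. Equation (\ref{eq:canon}) extends the canonical equation of \cite{HN}. The terms $\frac a2\log n$ and $\frac b2\log n$ correspond to the redundancy of Bayes mixtures found by Clarke and Barron \cite{CB}.
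\end{remark}
\begin{remark}
In part (ii) we have $B_\varepsilon(R|\XX)=+\infty$, because the definition of that exponent lets $\mu_n$ approach $\varepsilon$ from above. Under the constraint $\mu_n\le\varepsilon$ there is no $\sqrt n$ term at all. This parallels the zero dispersion of quasi-static fading channels \cite{YDKP}. For a memoryless alternative, the factor $n^{(k-3)/2}$ in $\lambda_n^*(\varepsilon)$ agrees with Hoeffding's estimate for the divergence test \cite{Hoeffding}.
\end{remark}
\begin{IEEEproof}[Proof of Theorem \ref{th:third}]
Under (A3), Lemma \ref{le:slope} and the monotonicity of $F_n$ give
\begin{equation}\label{eq:stab}
F_n(\gamma_n)=\varepsilon+O(\omega_n)\quad\Longrightarrow\quad q_n=\gamma_n+O(1).
\end{equation}
Decrease $\eta$ so that $\Theta$ lies in the interior of the neighborhoods named in the assumptions. Let $P\in\Theta$, $\sum_xg(x)=0$, $|g|\le\log n$ and $T:=P+g/\sqrt n$. Then
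\[
nD(P\|Q)+\sqrt n\langle g,\ell_{P,Q}\rangle=nD(T\|Q)-nD(T\|P).
\]
By (A4), $\int e^{-n\Delta_T}dv=\int_0^\infty e^{-y}v\{\Delta_T\le y/n\}\,dy\asymp n^{-b/2}$. Since $nD(T\|P)\le C|g|^2$, we obtain
\begin{align}
f_n(P,g)&=\min_{Q\in\cQ}\left\{nD(P\|Q)+\sqrt n\langle g,\ell_{P,Q}\rangle\right\}+\frac b2\log n+O(1)\label{eq:hard}\\
&=nd(T)+\frac b2\log n+O(1+|g|^2).\label{eq:hard2}
\end{align}

\textit{Proof of (\ref{eq:third1}):} Here (A3) holds with $\tau=0$. Let $P\in\Theta_0$ satisfy the assumptions. If $Q\in\cQ$ is at distance $\rho$ from $\cM(P)$, then
\[
n\Delta_P(Q)+\sqrt n\langle g,\ell_{P,Q}\rangle\ge\sqrt n\min_{Q'\in\cM(P)}\langle g,\ell_{P,Q'}\rangle+cn\rho^2-C\sqrt n|g|\rho ,
\]
and the last two terms sum to at least $-C|g|^2$. Hence, on $\{|G_P|\le\log n\}$, (\ref{eq:hard}) gives
\begin{equation}\label{eq:expl}
\Lambda_n=nR+\sqrt n\min_{Q\in\cM(P)}Z_P(Q)+\frac{b-a}2\log n+O(1+|G_P|^2).
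\end{equation}

By the partition in Appendix A, $g\mapsto\min_{Q\in\cM(P)}\langle g,\ell_{P,Q}\rangle$ is a minimum of finitely many functions, each strictly increasing in some direction of the hyperplane $\sum_xg(x)=0$. It is also continuous and unbounded below. The distribution function of $\min_{Q\in\cM(P)}Z_P(Q)$ is therefore continuous, and strictly increasing wherever it is less than one. So (\ref{eq:canon}) has a unique solution $S$. The estimates above and Lemma \ref{le:laplace} show that $\psi_n(P,g)\to\min_{Q\in\cM(P)}\langle g,\ell_{P,Q}\rangle$. Hence $S=B_\varepsilon(R|\XX)$ by Theorem \ref{th:main}.

Put $\gamma_n:=nR+\sqrt nS+\frac{b-a}2\log n$. For $d(P)=R$, (\ref{eq:expl}) and Lemma \ref{le:window} show that $\PrP\{\Lambda_n\le\gamma_n\}$ differs from the integrand of (\ref{eq:canon}) by $O(n^{-1/2})$. For $P\in\Theta_n$ with $d(P)\ne R$, (\ref{eq:rough}) shows that it differs from ${\bf 1}\{d(P)<R\}$ by at most $Ce^{-|\xi|}$. By assumption, $\int_{\{d\ne R\}}e^{-|\xi|}dw=O(n^{-1/2})$. Thus $F_n(\gamma_n)=\varepsilon+O(n^{-1/2})$ by (\ref{eq:local}). Now (\ref{eq:stab}) and Theorem \ref{th:O1} give (\ref{eq:third1}).

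\textit{Proof of (\ref{eq:third2}):} Here $\Theta_0$ is the whole level set $\{d=R\}$. We first verify (A3) with $\tau=1$.

Fix $P_0\in\Theta_0$ and use the partition $\{\cQ_{xy}\}$ of Appendix A at $P_0$. The derivative of $D(\cdot\|Q)$ at $P$ in the direction $e_x-e_y$ is $\ell_{P,Q}(x)-\ell_{P,Q}(y)$. Near $P_0$, therefore, $d$ is the minimum of the finitely many functions $\inf_{Q\in\cQ_{xy}}D(\cdot\|Q)$, each increasing at rate at least $R/4$ in a fixed direction. Fubini's theorem and compactness give $w\{|d-R|\le s\}=O(s)$.

For the lower bounds, note that the open sets $\{d<R\}\supset\cQ$ and $\{d>R\}$ are nonempty. Join small closed balls in them by a cylinder of parallel segments inside $\cP^\circ$. Since $d$ is Lipschitz there, for small $s$ each segment spends length at least $cs$ in each of $\{R-s<d\le R\}$ and $\{R<d\le R+s\}$. This proves (A3), and $\omega_n=1/n$.

On $\Theta$ we have $w_n(P)\asymp n^{-(k-1)/2}$. Put $\gamma_n:=nR+\frac{b-k+1}2\log n$. By (\ref{eq:hard2}), Lemma \ref{le:window}, (\ref{eq:weight}) and (\ref{eq:local}),
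\[
F_n(\gamma_n)-\varepsilon=\int_\Theta\int_{|g|\le\log n}\Big[{\bf 1}\{d(P+g/\sqrt n)\le R\}-{\bf 1}\{d(P)\le R\}\Big]\varphi_P(g)\,dg\,dw(P)+O(1/n),
\]
where $\varphi_P$ is the density of $G_P$, given in (\ref{eq:phi}). For large $n$, the bracket vanishes outside any fixed neighborhood of $\Theta_0$. We may thus replace $dw(P)$ by $u(P)\,dP$, where $u$ is a $C^2$ function with compact support in $\cP^\circ$ that equals the density of $w$ near $\Theta_0$. After the substitution $T=P+g/\sqrt n$ in the first term, the double integral becomes
\[
\int_{\{d(T)\le R\}}\int_{|g|\le\log n}\Big[u(T-g/\sqrt n)\,\varphi_{T-g/\sqrt n}(g)-u(T)\,\varphi_T(g)\Big]dg\,dT .
\]
Expand $P\mapsto u(P)\varphi_P(g)$ around $T$. The linear term is odd in $g$ and integrates to zero. The remainder is at most $Cn^{-1}(1+|g|^6)e^{-|g|^2/2}$. Hence $F_n(\gamma_n)=\varepsilon+O(1/n)$, and (\ref{eq:stab}) and Theorem \ref{th:O1} give (\ref{eq:third2}).
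\end{IEEEproof}

\section{Concluding remarks}
We have determined the second-order $\varepsilon$-optimum exponent for two arbitrary mixed memoryless sources on a finite alphabet. The null mixture can be replaced by its active component at a logarithmic cost. The alternative mixture cannot be replaced by its closest component: several components may compete, and the mass around them may contribute at order $\sqrt n$.

The evaluation of $\lambda_n^*(\varepsilon)$ up to a constant factor requires (A1)--(A3). In particular, it does not cover the case in which the distribution function of $d$ equals $\varepsilon$ on an interval, and it does not identify the constant. These questions remain open, as do the extensions to infinite alphabets and to components with memory.

\appendices
\section{Proof of Lemma \ref{le:window}}
\renewcommand{\theequation}{A.\arabic{equation}}
Let ${\cal E}:=\{g\,|\,\sum_xg(x)=0\}$, with Lebesgue measure in the first $k-1$ coordinates, and let $e_x$ denote the coordinate vectors. For $P\in\Theta$, the density of $G_P$ on ${\cal E}$ is
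\begin{equation}\label{eq:phi}
\varphi_P(g)=\frac{\exp\left[-\frac12\sum_xg(x)^2/P(x)\right]}{\sqrt{(2\pi)^{k-1}\prod_xP(x)}}\le Ce^{-|g|^2/2}.
\end{equation}

Fix $P\in\Theta$. Every $Q\in\cQ$ satisfies $\max_x\ell_{P,Q}(x)\ge D(P\|Q)\ge R/2$ and $\min_x\ell_{P,Q}(x)\le0$. We can therefore partition $\cQ$ into at most $k^2$ Borel sets $\cQ_{xy}$ such that
\begin{equation}\label{eq:gap}
\ell_{P,Q}(x)-\ell_{P,Q}(y)\ge R/2\qquad(Q\in\cQ_{xy}).
\end{equation}
For each piece of positive measure, define $f^{xy}(g)$ by restricting the integral (\ref{eq:f}) to $\cQ_{xy}$. Then
\[
0\le\min_{x,y}f^{xy}(g)-f_n(P,g)\le2\log k,
\]
and $f^{xy}$ increases at rate at least $\sqrt nR/2$ along $e_x-e_y$.

Let $h'\ge1$. If $|\Lambda_n(P,g)-\gamma|\le h'$, then some $f^{xy}(g)$ lies within $h'+2\log k$ of $\gamma-\log w_n(P)$. On each line in the direction $e_x-e_y$, this confines $g$ to an interval of length at most $Ch'/\sqrt n$. Fubini's theorem and (\ref{eq:phi}) give, for $j=0,1,\dots$,
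\begin{equation}\label{eq:shell}
\PrP\{|\Lambda_n-\gamma|\le h',\ j\le|G_P|<j+1\}\le\frac{Ch'}{\sqrt n}(j+1)^{k-2}e^{-j^2/2}.
\end{equation}

Now let $P\in\Theta_n$ and discard the negligible event $|G_P|>\log n$. On what remains of the event in the lemma, $|\Lambda_n-\gamma|\le3\sqrt n$. By (\ref{eq:rough}), this forces $|\xi|\le C(1+|G_P|)$. Thus only shells with $e^{C(j+2)-|\xi|}\ge1$ contribute. Apply (\ref{eq:shell}) with $h'=h+C_0(j+1)^2$, multiply by $e^{C(j+2)-|\xi|}$, and sum over $j$. The sum is at most $Chn^{-1/2}e^{-|\xi|}$. \hfill\IEEEQED

\section{Proof of Lemma \ref{le:gauss}}
\renewcommand{\theequation}{B.\arabic{equation}}
\textit{1) The null mixture:} For $P\in\Theta_n$, define
\[
U_n(P):=\frac1{w_n(P)}\int e^{1-n|P-P'|^2/4}\,dw(P'),
\]
so that $1\le U_n(P)\le e^{1+\sqrt n}$. We claim that
\begin{equation}\label{eq:U}
\int_{\Theta_n}U_n\,e^{-|\xi|}\,dw\le Cn^{-\tau/2}.
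\end{equation}
Since $\Theta$ is a compact subset of $\cP^\circ$ and $d$ is bounded, $|d(P)-d(P')|\le C|P-P'|$ for all $P\in\Theta$ and $P'\in\cP$. By Fubini's theorem, the left-hand side of (\ref{eq:U}) is at most
\[
\int e^{-|\xi(P')|}\left[\int\exp\left(1+C\sqrt n|P-P'|-\frac n4|P-P'|^2\right)\frac{dw(P)}{w_n(P)}\right]dw(P').
\]
At most $C(j+1)^k$ cubes meet $\{P\,|\,j\le\sqrt n|P-P'|<j+1\}$. By (\ref{eq:cube}), the inner integral is at most $C\sum_j(j+1)^ke^{Cj-j^2/4}<\infty$. Now (\ref{eq:weight}) gives (\ref{eq:U}).

If ${\bf x}$ has type $T=P+g/\sqrt n$ with $|g|\le2\log n$, then
\[
\frac{P_{X^n}({\bf x})}{P^n({\bf x})}=\int e^{nD(T\|P)-nD(T\|P')}\,dw(P').
\]
On $\cB(P,n^{-1/2})$ we have $nD(T\|P')\le n|T-P'|^2/\min_xP'(x)\le C(1+|g|^2)$. For all $P'$, Pinsker's inequality gives $nD(T\|P')\ge\frac n2|T-P'|^2\ge\frac n4|P-P'|^2-\frac12|g|^2$. Hence
\begin{equation}\label{eq:nullsharp}
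w_n(P)\,e^{-C(1+|g|^2)}\le\frac{P_{X^n}({\bf x})}{P^n({\bf x})}\le w_n(P)\,U_n(P)\,e^{C|g|^2}.
\end{equation}

For $g\in{\cal E}$ with $|g|\le\log n$, let $T(g)$ be the type obtained from $P+g/\sqrt n$ by rounding its first $k-1$ coordinates to the nearest multiples of $1/n$. Let $\tilde L_n(P,g)$ be the value of $L_n$ on sequences of that type. Rounding changes $g$ by $O(n^{-1/2})$, and hence $\Lambda_n(P,g)$ by $O(1)$. By (\ref{eq:ident}) and (\ref{eq:nullsharp}),
\begin{equation}\label{eq:close}
|\tilde L_n(P,g)-\Lambda_n(P,g)|\le C(1+|g|^2)+\log U_n(P).
\end{equation}

\textit{2) The local limit theorem:} We smooth the multinomial law by uniform noise, as in Carter \cite{Carter}. Add independent variables, uniform on $[-\frac1{2\sqrt n},\frac1{2\sqrt n}]$, to the first $k-1$ coordinates of $g_n$, and adjust the last coordinate to stay in ${\cal E}$. Call the result $\tilde g_n$. By Hoeffding's inequality, $\PrP\{|\tilde g_n|>\log n\}=\nu_n$. Outside this event, $L_n=\tilde L_n(P,\tilde g_n)$ almost surely.

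For $|g|\le\log n$ and $T=T(g)$, Stirling's formula shows that the density of $\tilde g_n$ is
\begin{equation}\label{eq:llt}
\tilde\varphi_P(g)=\frac{e^{-nD(T\|P)}\,(1+O(1/n))}{\sqrt{(2\pi)^{k-1}\prod_xT(x)}}
=\varphi_P(g)\left(1+O\left(\frac{1+|g|^3}{\sqrt n}\right)\right),
\end{equation}
uniformly in $P\in\Theta$. The second equality uses the Taylor expansion
\[
nD(T\|P)=\frac12\sum_x\frac{g(x)^2}{P(x)}+O\left(\frac{1+|g|^3}{\sqrt n}\right).
\]

\textit{3) Comparison:} For $P\in\Theta_n$ and $\gamma\in I_n(A)$,
\[
\PrP\{L_n\le\gamma\}-{\bf 1}\{\xi<0\}=\int_{|g|\le\log n}\left[{\bf 1}\{\tilde L_n(P,g)\le\gamma\}-{\bf 1}\{\xi<0\}\right]\tilde\varphi_P(g)\,dg+\nu_n .
\]
By (\ref{eq:rough}) and (\ref{eq:close}), the bracket vanishes unless $|\xi|\le C(1+|g|)$. Its absolute value is thus at most $e^{C(1+|g|)-|\xi|}$. By (\ref{eq:llt}), replacing $\tilde\varphi_P$ by $\varphi_P$ changes the integral by at most $Cn^{-1/2}e^{-|\xi|}$.

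Next replace $\tilde L_n$ by $\Lambda_n$. By (\ref{eq:close}), the resulting error is bounded by Lemma \ref{le:window} with $h=C+\log U_n(P)\le2\sqrt n$. Since $h\le CU_n(P)$, we obtain
\[
|\PrP\{L_n\le\gamma\}-\PrP\{\Lambda_n\le\gamma\}|\le Cn^{-1/2}U_n(P)e^{-|\xi|}+\nu_n .
\]
Integrating over $\Theta_n$ and using (\ref{eq:U}) and (\ref{eq:local}) proves the lemma. \hfill\IEEEQED

\section{Proof of Lemma \ref{le:slope}}
\renewcommand{\theequation}{C.\arabic{equation}}
\textit{1) Location of $q_n$:} Write $\Lambda_n=nR+\sqrt n(\xi+Y)$. By (\ref{eq:rough}),
\begin{equation}\label{eq:tail}
\PrP\{|Y|\ge y\}\le Ce^{-y}\qquad(P\in\Theta_n,\ y\ge0).
\end{equation}
If $\xi\le A/2$, then $A-\xi\ge A/4+|\xi|/2$. Hence (\ref{eq:local}), (\ref{eq:tail}), (\ref{eq:weight}) and (A3) give
\begin{align*}
F_n(nR+A\sqrt n)&\ge w\{\xi\le A/2\}-Ce^{-A/4}\int e^{-|\xi|/2}dw-\nu_n\\
&\ge\varepsilon+\left(cA^\tau-Ce^{-A/4}\right)n^{-\tau/2}-\nu_n ,
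\end{align*}
where $c$ and $C$ do not depend on $A$. Splitting at $\xi=-A/2$ gives, in the same way,
\[
F_n(nR-A\sqrt n)\le\varepsilon-\left(cA^\tau-Ce^{-A/4}\right)n^{-\tau/2}+\nu_n .
\]
Fix $A$ so large that the expression in parentheses is positive. Then $q_n\in I_n(A)$. Since $F_n(q_n-1)<\varepsilon\le F_n(q_n)$, Lemma \ref{le:window} with (\ref{eq:weight}) and (\ref{eq:local}) yields $F_n(q_n)=\varepsilon+O(\omega_n)$. Consequently,
\begin{equation}\label{eq:mass}
\Pr\{q_n<\Lambda_n\le nR+A\sqrt n\}\ge cn^{-\tau/2}.
\end{equation}

\textit{2) Components that straddle $q_n$:} Put $p(P):=\PrP\{\Lambda_n\le q_n\}$. Let $A'>A$. By (\ref{eq:tail}) and (\ref{eq:weight}), the components with $|\xi|>A'$ contribute at most $Ce^{A-A'/2}n^{-\tau/2}+\nu_n$ to (\ref{eq:mass}). For a large constant $A'$, therefore,
\[
\int_{\Theta_n\cap\{|\xi|\le A'\}}(1-p)\,dw\ge cn^{-\tau/2}.
\]
For $P$ in this domain of integration and $Q\in\cM(P)$, (\ref{eq:fbounds}) gives
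\[
\Lambda_n\le nR+\sqrt n\left(A'+C+Z_P(Q)\right)+C|G_P|.
\]
The variance of $Z_P(Q)$ is bounded below, by (\ref{eq:gap}) and the compactness of $\Theta\subset\cP^\circ$. Since $q_n\ge nR-A\sqrt n$, it follows that $p(P)\ge c$ on this domain. Thus
\begin{equation}\label{eq:straddle}
\int_{\Theta_n}p(1-p)\,dw\ge cn^{-\tau/2}.
\end{equation}

\textit{3) Isoperimetry:} We use the Gaussian isoperimetric inequality \cite{Borell,ST} in the following form. If $N$ is a standard normal vector and $f$ is $L$-Lipschitz, then for all $\gamma$ and $h\ge0$,
\[
\Phi^{-1}\left(\Pr\{f(N)\le\gamma+h\}\right)\ge\Phi^{-1}\left(\Pr\{f(N)\le\gamma\}\right)+h/L .
\]
The covariance matrix of $G_P$ has norm at most one. The inequality therefore applies to $\Lambda_n$, given $P\in\Theta_n$, with $L=C\sqrt n$ and $C\ge1$.

The derivative of $\log[\Phi/(1-\Phi)]$ is continuous and positive, and tends to infinity at $\pm\infty$. It is thus bounded below by a positive constant. This implies
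\[
|\Phi(z\pm y)-\Phi(z)|\ge cy\,\Phi(z)(1-\Phi(z))\qquad(z\in\mathbb R,\ 0\le y\le1).
\]
Hence, for $0\le h\le\sqrt n$, both $\PrP\{q_n<\Lambda_n\le q_n+h\}$ and $\PrP\{q_n-h<\Lambda_n\le q_n\}$ are at least $chn^{-1/2}p(P)(1-p(P))$. Integrating over $\Theta_n$ and using (\ref{eq:straddle}) completes the proof. \hfill\IEEEQED

\end{document}
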